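\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\CAP}{\operatorname{cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{Sharp asymptotics for cover levels of random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belius proved that the normalized cover level of a finite set $A\subset\Z^d$, $d\ge3$, by random interlacements is Gumbel distributed up to an error $C|A|^{-c_1}$, where $c_1<1/56$. We find the first correction to the Gumbel law, uniformly in $A$. In particular, the largest error among sets of cardinality $n$ is asymptotic to an explicit constant times $n^{-(1-2/d)}\log n$. We also determine the logarithm of the probability that $A$ is covered at level $u$, for every finite $A$ and every large $u$, with a relative error exponentially small in $u$. For a macroscopic body this gives the rate in the critical window and the sharp constant at the transition, which were left open by Li and Shi.
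\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Sznitman's random interlacements \cite{Sz} are an increasing family $(\mathcal I^u)_{u\ge0}$ of random subsets of $\Z^d$, $d\ge3$, which describes the local trace of a random walk on a large torus. This paper is about the level at which they first contain a given finite set. We determine how far the law of this level is from its Gumbel limit, and what replaces the Gumbel law in the lower tail.

The model is built from a Poisson process, with law $\PP$, of doubly infinite trajectories modulo time-shift, each carrying a nonnegative label. Its intensity is the product of a $\sigma$-finite measure $\nu$ and Lebesgue measure. The set $\mathcal I^u$ is the union of the ranges of the trajectories with label at most $u$, and
\[
\PP(K\cap\mathcal I^u=\varnothing)=e^{-u\CAP(K)}\qquad\text{for finite }K\subset\Z^d .
\]
The \emph{cover level} of a finite nonempty set $A$ is $M(A)=\inf\{u:A\subset\mathcal I^u\}$. Let $g$ be Green's function of simple random walk, and write
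\[
g_0=g(0),\quad q(x,y)=\frac{g(x-y)}{g_0},\quad u_A(z)=g_0(\log|A|+z),\quad \Lambda(z)=\exp(-e^{-z}).
\]
Belius \cite[Theorem 0.1]{Be} proved that
\[
\Delta(A):=\sup_{z\in\R}\big|\PP(M(A)\le u_A(z))-\Lambda(z)\big|\le C|A|^{-c_1},
\qquad\text{with } c_1\le\frac{d-2}{56(d-1)} .
\]
Our first result identifies the error. Put $\theta=1-2/d$, let $\mathbb B$ be the unit ball of $\R^d$, and let
\[
I(A)=\frac1{|A|^2}\sum_{x,y\in A,\ x\ne y}q(x,y).
\]

\begin{theorem}[The first correction and the optimal rate]\label{T1}
There are $c,C>0$ such that for every $A\subset\Z^d$ of cardinality $n\ge1$,
\begin{equation}\label{edge}
\sup_{z\in\R}\Big|\PP(M(A)\le u_A(z))-\Lambda(z)-(\log n+z)\,e^{-2z}\Lambda(z)\,I(A)\Big|\le Cn^{-\theta-c}.
\end{equation}
Consequently $\Delta(A)=4e^{-2}I(A)\log n+O(n^{-\theta})$, and
\begin{equation}\label{rate}
\sup_{|A|=n}\Delta(A)\sim\frac{16\,d}{e^2(d^2-4)\,|\mathbb B|^{2/d}g_0}\cdot\frac{\log n}{n^{1-2/d}}\qquad\text{as }n\to\infty .
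\end{equation}
The supremum is asymptotically attained by discrete Euclidean balls.
\end{theorem}

Belius's theorem is an input to his proof of Gumbel fluctuations for the cover time of the torus \cite{Be2}. Pr\'evost, Rodriguez and Sousi \cite{PRS} recovered both results from quantitative couplings of the late points with Bernoulli fields. To our knowledge the true order of $\Delta(A)$ had not been determined. For a box, the rate in \eqref{rate} is of order $\operatorname{diam}^2\log n/n$. By work of Berestycki, Hermon and Teyssier \cite{BHT}, this same quantity decides whether the cover time of a vertex-transitive graph of bounded degree has Gumbel fluctuations.

Theorem \ref{T1} comes from an expansion that holds far into the lower tail. Let $p=e^{-u/g_0}$ be the probability that a site is vacant at level $u$. The sum of the covariances of the vacancy indicators over unordered pairs of distinct sites is
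\[
S(A,u)=\sum_{\{x,y\}\subset A}\big(p^{2/(1+q(x,y))}-p^2\big).
\]

\begin{theorem}[Expansion around independent sites]\label{T2}
There are $c,C>0$ such that if $|A|=n\ge1$, $u\ge C$ and $upn^{2/d}\le c$, then
\[
\big|\log\PP(M(A)\le u)-n\log(1-p)-S(A,u)\big|\le C\big(upn^{2/d}+e^{-cu}\big)S(A,u).
\]
\end{theorem}

When $upn^{2/d}$ is not small, it can be cheaper to cover $A$ by raising the intensity around it. The next theorem accounts for both mechanisms, with no assumption on $A$ and no relation between $A$ and $u$. Let $\cE(\varphi)=\frac1{4d}\sum_{x}\sum_{|e|=1}(\varphi(x+e)-\varphi(x))^2$, and define
\begin{equation}\label{J}
J(A,u)=\inf_{\varphi}\Big\{\cE(\varphi)+\sum_{x\in A}\exp\Big(-\frac{(\sqrt u+\varphi(x))^2}{g_0}\Big)\Big\},
\end{equation}
where $\varphi:\Z^d\to\R$ ranges over finitely supported functions.

\begin{theorem}[The probability of covering at all large levels]\label{T3}
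There are $c,C>0$ such that for every finite nonempty $A\subset\Z^d$ and every $u\ge C$,
\[
\big|\log\PP(M(A)\le u)+J(A,u)\big|\le e^{-cu}J(A,u).
\]
\end{theorem}

As an application, let $D\subset\R^d$ be the closure of a nonempty bounded Lipschitz domain, and let $D_N=(ND)\cap\Z^d$. Write $\mathsf E(v)=\frac12\int|\nabla v|^2$ and $\CAP_{\R^d}(D)=\inf\{\mathsf E(v):v\in C_c^\infty,\ v\ge1\text{ on }D\}$. Set
\[
a_N=\frac{N^{d-2}}{\log N},\qquad u_N^*=g_0(2\log N+\log\log N).
\]

\begin{cor}[The lower tail for a macroscopic body]\label{Cor}
Let $u_N=u_N^*+g_0s_N$ be bounded away from zero, and put $\Phi_N=-\log\PP(M(D_N)\le u_N)$.
\begin{enumerate}
\item[(i)] If $s_N\to+\infty$, then $\Phi_N\sim|D|e^{-s_N}a_N$.
\item[(ii)] If $s_N\to s\in\R$, then
\[
\frac{\Phi_N}{a_N}\longrightarrow\inf_{0\le v\in C_c^\infty}\Big\{\frac{g_0}{8d}\,\mathsf E(v)+e^{-s}\int_De^{-v}\Big\}.
\]
\item[(iii)] If $s_N\to-\infty$, then $\Phi_N\sim\frac1d\big(\sqrt{u_N^*}-\sqrt{u_N}\big)^2\CAP_{\R^d}(D)\,N^{d-2}$.
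\end{enumerate}
In particular,
\begin{equation}\label{crit}
-\log\PP(M(D_N)\le2g_0\log N)\sim\frac{g_0}{8d}\CAP_{\R^d}(D)\,a_N(\log\log N)^2 .
\end{equation}
\end{cor}

The closest earlier work concerns $u_N=\gamma dg_0\log N$ with $\gamma$ fixed. For cubes and $2/d<\gamma<1$, Li, Shi and Xu \cite{LSX} state (i) and sketch its proof. For $0<\gamma<2/d$, Li and Shi \cite{LS} prove (iii). At $\gamma=2/d$ they obtain bounds that differ by a factor $4$. They also prove the analogue of (ii) for the hard-wall probability of the Gaussian free field. For interlacements they predict the window rate and the constant at the transition \cite[Remark 6.3]{LS}, and list both as open \cite[Section 0.4, problem (3)]{LS}. These are supplied by (ii) and \eqref{crit}.

We now describe the proofs. For Theorem \ref{T2} we add the sites of $A$ one at a time and use the Harris inequality, as in the proof of Janson's inequality by Boppana and Spencer \cite{BS}. Here no two sites are independent. We therefore measure the effect of deleting all trajectories through the new site, which is controlled by an exponential moment for the range of one trajectory. To deduce Theorem \ref{T1} we must check that neighbouring vacant sites matter less than the long-range correlations. This reduces to the inequality $g_0<(d-1)/(d-2)$.

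For Theorem \ref{T3} we cut the trajectories into bridges across boxes. A decomposition into boxes with a discarded boundary layer is also used for the free field in \cite{LS}. Our boxes are so small that a vacant site in any one of them is unlikely, and their size depends on $u$ alone. For the upper bound on the probability, convexity compares the cost of covering each box with a linear function of the occupation times, whose exponential moment is explicit. For the lower bound we use the tilted interlacements of Li and Sznitman \cite{LSz}, followed by a sprinkling as in \cite{LS}.

\section{Notation and facts about random interlacements}

The letters $c,C$ denote positive constants that may change between occurrences, and numbered constants are fixed. All of them, and those implied by $O(\cdot)$, depend only on $d$, except in the proof of Corollary \ref{Cor}, where they may also depend on $D$.

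We write $P_x$ for the law of simple random walk $(X_k)$ from $x$, and $\mathsf P$ for its transition operator. The times $H_K$ and $\wt H_K$ are those of the first visit to $K$ from time $0$ and from time $1$. We put $g(x,y)=g(x-y)$ and $G\sigma(x)=\sum_yg(x,y)\sigma(y)$. The equilibrium measure of a finite set $K$ is $e_K(x)=P_x(\wt H_K=\infty)1_K(x)$. It has mass $\CAP(K)$, and $Ge_K=1$ on $K$.

For $x\neq y$ we have $q(x,y)=P_x(H_y<\infty)\le q_*:=1-1/g_0$. By \cite[Theorem 1.5.4]{La},
\begin{equation}\label{green}
g(x)\sim\Gamma(x):=\frac{2}{(d-2)|\mathbb B|}\,|x|^{2-d}\qquad\text{as }|x|\to\infty .
\end{equation}
Hence $q(x,y)\le Cj^{2/d-1}$ if $y$ is the $j$th closest site to $x$. For finite $K$ and $t\ge1$ it follows that
\begin{equation}\label{sums}
\sum_{y\in K}q(x,y)\le C|K|^{2/d},\qquad\sum_{y\in K}q(x,y)^2\le C|K|^{1/d},\qquad|\{y:q(x,y)\ge1/t\}|\le Ct^3 .
\end{equation}
Summing $Ge_K=1$ over $K$ then gives
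\begin{equation}\label{isocap}
\CAP(K)\ge c|K|^{1-2/d}.
\end{equation}
Since one of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$, we also have
\begin{equation}\label{3G}
q(x,z)q(z,y)\le Cq(x,y)\big(q(x,z)+q(z,y)\big).
\end{equation}
For finitely supported $\varphi$ and $b$,
\begin{equation}\label{dual}
\cE(\varphi)\ge2\langle b,\varphi\rangle-\langle b,Gb\rangle .
\end{equation}
If the values of $\varphi$ on $A$ are prescribed, the infimum of $\cE(\varphi)$ is $\langle\varphi,G_A^{-1}\varphi\rangle$, where $G_A=(g(x,y))_{x,y\in A}$.

We use the following facts from \cite[Section 1]{Sz}. Let $W_K$ be the set of trajectories that meet $K$, so that $\nu(W_K)=\CAP(K)$. Seen from their entrance in $K$, the trajectories of $W_K$ with label at most $u$ form a Poisson process $\mu_{K,u}$ with intensity $uP_{e_K}$, where $P_{e_K}=\sum_xe_K(x)P_x$. For $x\ne y$ and $q=q(x,y)$,
\begin{equation}\label{two}
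\CAP(\{x\})=\frac1{g_0},\qquad\CAP(\{x,y\})=\frac2{g_0(1+q)},\qquad\nu(W_x\cap W_y)=\frac{2q}{g_0(1+q)} .
\end{equation}
If $K$ has $k$ sites, ordering them by their first visits and using the strong Markov property gives
\begin{equation}\label{kac}
\nu\Big(\bigcap_{x\in K}W_x\Big)\le\frac1{g_0}\sum_{\text{orderings }(x_1,\dots,x_k)\text{ of }K}\ \prod_{i<k}q(x_i,x_{i+1}).
\end{equation}
Finally, the Harris inequality states that bounded increasing functions of a Poisson process are nonnegatively correlated \cite[Theorem 20.4]{LP}. Writing $Z(B)=\PP(B\subset\mathcal I^u)$, it yields
\begin{equation}\label{harris}
Z(B)\ge Z(B\setminus K)\,(1-p)^{|B\cap K|}.
\end{equation}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We first prove Theorem \ref{T2}. Lemma \ref{range} bounds the help that one trajectory can give in covering $A$. Lemma \ref{delete} turns this into an upper bound on the effect of deleting the trajectories through one or two sites. The bound for two sites then gives a matching lower bound for one site. After that we evaluate $S(A,u)$ to obtain Theorem \ref{T1}.

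Until Theorem \ref{T2} is proved we set
\[
n=|A|,\qquad\kappa=pn^{2/d},\qquad\eps=u\kappa+e^{-c_2u},
\]
where $c_2>0$ is a small constant. We assume that $u$ is large and $\eps$ is small. Only trajectories with label at most $u$ are considered, and a trajectory $w$ is identified with its range in expressions such as $A\cap w$.

\begin{lem}[An exponential moment for the range]\label{range}
For distinct $x,y\in\Z^d$,
\[
\int_{W_x\cap W_y}\big((1-p)^{-|A\cap w|}-1\big)\,\nu(dw)\le C\kappa\,q(x,y).
\]
\end{lem}

\begin{proof}
With $b=p/(1-p)\le2p$,
\[
(1-p)^{-|A\cap w|}\le(1+b)^2\sum_{K\subset A\setminus\{x,y\}}b^{|K|}1\{K\subset w\}.
\]
The term $K=\varnothing$, less $1$, contributes at most $C\kappa q(x,y)$ by \eqref{two}.

For $|K|=k\ge1$ apply \eqref{kac} to $K\cup\{x,y\}$. There are $(k+1)(k+2)$ choices for the positions of $x$ and $y$ in the ordering. By \eqref{sums}, a site of $K$ at either end of the ordering can be summed out, together with its factor $b$, at the cost of a factor $C\kappa$. The same holds for a site between $x$ and $y$, because \eqref{3G} and \eqref{sums} give
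\[
b\sum_{z\in A}q(x',z)q(z,y')\le C\kappa\,q(x',y').
\]
So the terms with $|K|=k$ contribute at most $Ck^2(C\kappa)^kq(x,y)$. As $\kappa$ is small, the sum over $k\ge1$ is at most $C\kappa q(x,y)$.
\end{proof}

Let $F$ consist of one or two sites, and let $\omega^F$ be the process of trajectories that avoid $F$. Write $Z^F(B)$ for the probability that $\omega^F$ covers $B$. For $y\notin F$ let $E_y^F$ be the event that $y\in\mathcal I^u$ but $\omega^F$ does not cover $y$. With $a=\nu(W_y\cap W_F)$,
\begin{equation}\label{delta}
\delta_F(y):=\PP(E_y^F)=e^{-u(1/g_0-a)}(1-e^{-ua})=p(e^{ua}-1).
\end{equation}

\begin{lem}[Deleting the trajectories through one or two sites]\label{delete}
For $B\subset A\setminus F$,
\[
1-\frac{Z^F(B)}{Z(B)}\le(1+C\eps)\sum_{y\in B}\delta_F(y)\qquad\text{and}\qquad\sum_{y\in B}\delta_F(y)\le C\eps .
\]
\end{lem}

\begin{proof}
By \eqref{two}, $a$ is comparable to $\sum_{x\in F}q(x,y)$. If $ua\le1$ then $\delta_F(y)\le2pua$, and by \eqref{sums} such sites contribute at most $Cu\kappa$. There are at most $Cu^3$ other sites. For them we use
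\[
1/g_0-a=\nu(W_y\setminus W_F)\ge P_y(\wt H_{F\cup\{y\}}=\infty)\,P_y(H_F=\infty)\ge c .
\]
The last bound holds because the walk can follow a coordinate half-line that misses $F$ for a bounded number of steps, until it is far from $F\cup\{y\}$, and then never return. Thus $\delta_F(y)\le e^{-cu}$, and the second claim follows if $c_2$ is small.

For the first claim, note that
\[
Z(B)-Z^F(B)\le\sum_{y\in B}\PP(E_y^F,\ B\subset\mathcal I^u).
\]
Fix $y$ and condition on the process $\omega'$ of trajectories in $W_y\cap W_F$. Let $K$ be the union of their ranges. The event $E_y^F$ says that $\omega'\ne0$ and that no trajectory lies in $W_y\setminus W_F$. The latter condition is decreasing in the remaining trajectories, while covering $B$ is increasing. By the Harris inequality and \eqref{harris},
\begin{align*}
\PP(E_y^F,\ B\subset\mathcal I^u\mid\omega')&\le1_{\{\omega'\ne0\}}\,e^{-u(1/g_0-a)}Z(B\setminus K)\\
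&\le1_{\{\omega'\ne0\}}\,e^{-u(1/g_0-a)}Z(B)\prod_{w\in\omega'}(1-p)^{-|A\cap w|}.
\end{align*}
The exponential formula for Poisson processes and Lemma \ref{range} give
\[
\EE\Big[1_{\{\omega'\ne0\}}\prod_{w\in\omega'}(1-p)^{-|A\cap w|}\Big]\le e^{Cu\kappa a}-e^{-ua}\le(1+Cu\kappa)(1-e^{-ua}),
\]
where we used $a\le1$ and $1-e^{-ua}\ge a/2$. Comparison with \eqref{delta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $x\in A$ and $B\subset A\setminus\{x\}$. The trajectories through $x$ are independent of $\omega^{x}$, so
\begin{equation}\label{rec}
Z(B\cup\{x\})=Z(B)-pZ^{x}(B)=Z(B)(1-p+p\rho),\qquad\rho:=1-\frac{Z^x(B)}{Z(B)} .
\end{equation}
Lemma \ref{delete} bounds $\rho$ from above. For a lower bound, consider the events
\[
E_y^x\cap\{\omega^x\text{ covers }B\setminus\{y\}\},\qquad y\in B .
\]
They are disjoint, and on each of them $B$ is covered, but not by $\omega^x$. On $E_y^x$ we have $\omega^x=\omega^{\{x,y\}}$. Moreover $E_y^x$ depends only on the trajectories through $y$, so it is independent of $\omega^{\{x,y\}}$. By Lemma \ref{delete} with $F=\{x,y\}$, the event indexed by $y$ has probability
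\[
\delta_x(y)Z^{\{x,y\}}(B\setminus\{y\})\ge(1-C\eps)\,\delta_x(y)Z(B\setminus\{y\})\ge(1-C\eps)\,\delta_x(y)Z(B).
\]
Hence $\rho=(1+O(\eps))\sum_{y\in B}\delta_x(y)$. By \eqref{two} and \eqref{delta}, $p\delta_x(y)=p^{2/(1+q(x,y))}-p^2$. Since $p\le\eps$ and $\rho\le1$, \eqref{rec} becomes
\[
\log\frac{Z(B\cup\{x\})}{Z(B)}=\log(1-p)+(1+O(\eps))\sum_{y\in B}\big(p^{2/(1+q(x,y))}-p^2\big).
\]
Adding the sites of $A$ one at a time and summing proves the theorem.
\end{proof}

The next lemma shows that close pairs do not affect the leading term of $S(A,u)$ in the worst case.

\begin{lem}[A bound on the return probability]\label{ret}
For all $d\ge3$ we have $g_0<\frac{d-1}{d-2}$. Equivalently, $\frac2{1+q_*}-1>\theta$.
\end{lem}

\begin{proof}
Let $\psi(\xi)=\frac1d\sum_i\cos\xi_i$, and let $\langle\cdot\rangle$ denote the average over $(\R/2\pi\Z)^d$, so that $g_0=\langle(1-\psi)^{-1}\rangle$. The Laplacian of $\psi$ is $-\psi$. For $s>1$ the divergence of $\nabla\psi/(s-\psi)$ has average zero. Letting $s\downarrow1$ gives
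\[
g_0-1=\Big\langle\frac\psi{1-\psi}\Big\rangle=\Big\langle\frac{|\nabla\psi|^2}{(1-\psi)^2}\Big\rangle .
\]
By Cauchy--Schwarz, $|\nabla\psi|^2=\frac1d\big(1-\frac1d\sum_i\cos^2\xi_i\big)<\frac1d(1-\psi^2)$ almost everywhere. Therefore $g_0-1<\frac1d\big\langle\frac{1+\psi}{1-\psi}\big\rangle=\frac{2g_0-1}d$, which is the first claim. Both claims are equivalent to $q_*<1/(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $n$ is large. Put $\lambda=e^{-z}$, $t=\log n+z$ and $u=g_0t$, so that $p=\lambda/n$.

Suppose first that $\lambda\le(\log n)^2$. Then $t\ge\frac12\log n$ and $upn^{2/d}\le C(\log n)^3n^{-\theta}$, so Theorem \ref{T2} applies with relative error $O(n^{-c})$. For a pair with $q=q(x,y)\le1/t$,
\[
p^{2/(1+q)}-p^2=p^2\big(e^{2tq/(1+q)}-1\big)=2p^2tq+O(p^2t^2q^2).
\]
By \eqref{sums} these error terms add up to $O((\log n)^6n^{-1+1/d})$. There are at most $Cnt^3$ other pairs, and for each of them both $p^{2/(1+q)}$ and $2p^2tq$ are at most $2tp^{2/(1+q_*)}$. Their total is $O((\log n)^8n^{1-2/(1+q_*)})$. Lemma \ref{ret} thus gives
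\[
S(A,u)=t\lambda^2I(A)+O(n^{-\theta-c}).
\]
Also $I(A)\le Cn^{-\theta}$ by \eqref{sums}, and $n\log(1-p)=-\lambda+O(\lambda^2/n)$. Exponentiating in Theorem \ref{T2}, we get
\begin{equation}\label{mult}
\PP(M(A)\le u_A(z))=e^{-\lambda}\big(1+t\lambda^2I(A)+O(n^{-\theta-c})\big).
\end{equation}
If $\lambda>(\log n)^2$, each of the three terms in \eqref{edge} is at most $Ce^{-(\log n)^2/2}$ in absolute value. For the probability this follows from \eqref{mult} by monotonicity. This proves \eqref{edge}. The formula for $\Delta(A)$ follows because $ze^{-2z}\Lambda(z)$ is bounded and $\max_\lambda\lambda^2e^{-\lambda}=4e^{-2}$.

It remains to maximize $I(A)$. Let $\widehat A$ be the union of the unit cubes centred at the sites of $A$. Pairs at distance less than a fixed $R$ contribute $O(R^dn)$ to both sides below, so \eqref{green} and \eqref{sums} give, uniformly in $A$,
\[
g_0n^2I(A)=\int_{\widehat A}\int_{\widehat A}\Gamma(x-y)\,dx\,dy+o(n^{1+2/d}).
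\]
By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, the integral is at most its value for the ball of volume $n$, whose radius is $R_n=(n/|\mathbb B|)^{1/d}$. Equality holds asymptotically when $A$ consists of $n$ sites closest to the origin. Inside that ball its $\Gamma$-potential is $dR_n^2/(d-2)-|x|^2$, whose integral over the ball is $4dnR_n^2/(d^2-4)$. This yields \eqref{rate}.
\end{proof}

\section{Proofs of Theorem \ref{T3} and Corollary \ref{Cor}}

We start with the minimizer of \eqref{J}. Lemma \ref{tilt} then describes the tilted trajectories, and Lemma \ref{bridge} collects estimates for bridges across a box. With these we prove the two bounds in Theorem \ref{T3}, and finally evaluate $J(D_N,u_N)$. Throughout the proof of the theorem, $u$ is larger than a constant.

By the remark after \eqref{dual}, \eqref{J} is a coercive minimization over $\R^A$. Replacing $\varphi$ by $|\varphi|$ increases neither term, so there is a minimizer $\varphi\ge0$. Extend it harmonically off $A$, with limit $0$ at infinity, and set
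\[
h=1+\varphi/\sqrt u,\qquad\rho=uh^2,\qquad V=g_0^{-1}e^{-\rho/g_0}1_A .
\]
The first-order condition reads $h=1+G(Vh)$. Hence $\cE(\varphi)=u\sum Vh(h-1)$, and $J=J(A,u)$ satisfies
\begin{equation}\label{Jid}
J=u\sum Vh(h-1)+g_0\sum V=\sum V(g_0+\rho)-u\sum Vh .
\end{equation}
Since $h^2\le2h(h-1)+1$, we also have
\begin{equation}\label{Jbd}
\sum V(g_0+\rho)\le CuJ .
\end{equation}

We write $\ell_x$ for the number of visits to $x$, by one path or by all paths of a point process.

\begin{lem}[Tilted trajectories]\label{tilt}
Let $\sigma\ge0$ be supported in $A$, and let $U\supset A$ be finite. Put
\[
f=1+G\sigma,\qquad\cD=\prod_{k\ge0}\Big(1-\frac{\sigma(X_k)}{f(X_k)}\Big)^{-1},\qquad\wt\nu=\cD\cdot P_{e_U}.
\]
Then $\wt\nu$ has mass $\CAP(U)+\sum\sigma$. For $x\in A$ we have $\int\ell_x\,d\wt\nu=f(x)(f(x)-\sigma(x))$, and $\ell_x$ is geometric under $\wt\nu(\,\cdot\mid H_x<\infty)$. If $\sigma\le\exp(-uf^2/(2g_0))$, then
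\begin{equation}\label{kx}
k_x:=\wt\nu(H_x<\infty)\ge\big(1-Ce^{-u/(14g_0)}\big)\frac{f(x)^2}{g_0}.
\end{equation}
\end{lem}

\begin{proof}
Give the edge $\{y,z\}$ the conductance $f(y)f(z)/(2d)$. The total conductance at $y$ is $f(y)\mathsf Pf(y)$, and $\mathsf Pf=f-\sigma$. Since $f\ge1$ the network is transient. Let $\wt P_y$ be the law of its walk. On the first $j$ steps the density of $\wt P_y$ with respect to $P_y$ is
\[
\frac{f(X_j)}{f(y)}\prod_{k<j}\Big(1-\frac{\sigma(X_k)}{f(X_k)}\Big)^{-1}.
\]
This converges to $\cD/f(y)<\infty$ almost surely under both laws, so $\wt P_y=\cD\cdot P_y/f(y)$.

It follows that the equilibrium measure of $U$ in the network is $fe_U$, and that $\wt\nu=\wt P_{fe_U}$. Its mass is $\langle e_U,1+G\sigma\rangle=\CAP(U)+\sum\sigma$. By reversibility and the last exit decomposition, $\int\ell_x\,d\wt\nu$ is the total conductance at $x$, and $k_x$ is the capacity of $\{x\}$ in the network. The geometric law comes from the strong Markov property.

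To prove \eqref{kx}, let $\psi(y)=\wt P_y(H_x<\infty)$. This function is harmonic for the network off $x$, and emits the current $k_x$ at $x$. Equivalently,
\[
(I-\mathsf P)(f\psi)=\sigma\psi+\frac{k_x}{f(x)}1_{\{x\}}.
\]
As $f\psi$ vanishes at infinity, we may apply $G$ and evaluate at $x$:
\begin{equation}\label{res}
f(x)=\sum_yg(x,y)\sigma(y)\psi(y)+\frac{g_0k_x}{f(x)} .
\end{equation}
In particular $k_x\le f(x)^2$. Put $\delta=e^{-u/(14g_0)}$. It suffices to bound the sum in \eqref{res} by $C\delta f(x)$.

The sites with $\psi(y)<\delta$ contribute at most $\delta f(x)$. So do the sites with $f(y)<\delta f(x)$. Indeed, the potential of the restriction of $\sigma$ to these sites is at most $\delta f(x)$ on its support, and hence everywhere by the maximum principle.

Let $K$ be the set of remaining sites of $A$, and put $s=\max(1,\delta f(x))$. On $K$ we have $\sigma\le e^{-us^2/(2g_0)}$. By the strong Markov property and $\cD\ge1$,
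\[
k_x\ge\delta\,\wt\nu(H_K<\infty)\ge\delta\CAP(K).
\]
Thus \eqref{sums} and \eqref{isocap} give $\sum_{y\in K}g(x,y)\le C(f(x)^2/\delta)^2\le Cs^4\delta^{-6}$. The contribution of $K$ is therefore at most
\[
C\delta^{-6}s^4e^{-us^2/(2g_0)}\le C\delta^{-6}e^{-u/(2g_0)}=C\delta .\qedhere
\]
\end{proof}

We next introduce the boxes. Let
\[
r=\lceil e^{\alpha u}\rceil,\qquad L=r^2,
\]
where $\alpha>0$ is a small constant depending only on $d$. The constants in the estimates below do not depend on $\alpha$, apart from the lower bound on $u$. Tile $\Z^d$ by a grid of cubes of side $L$. Call a site \emph{interior} if its distance to the complement of its box exceeds $r$. Averaging over the translates of the grid shows the following.
\begin{equation}\label{shift}
\parbox{0.85\textwidth}{For any nonnegative weights on $A$, there is a grid for which the non-interior sites carry at most a fraction $C/r$ of the total weight.}
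\end{equation}

Let $U$ be the union of the boxes that meet $A$. Cut each path of $\mu_{U,u}$ at the times when it changes box. Its \emph{skeleton} is the sequence of its positions at time $0$ and at these times. Let $\cS$ be the $\sigma$-algebra generated by the point process of skeletons. By the strong Markov property, the pieces are independent \emph{bridges} given $\cS$. A bridge in a box $B$ is a simple random walk started on the inner boundary of $B$, run until it leaves $B$, and conditioned on its exit point. Each box contains finitely many bridges, and its sites are visited by no other pieces.

\begin{lem}[Bridges]\label{bridge}
Consider a bridge in $B$, and let $\pi(x)$ be the probability that it visits $x$. Let $g_B$ be Green's function of the walk killed outside $B$. For distinct interior sites $x,y\in B$ the following hold.
\begin{enumerate}
\item[(a)] $\pi(x)\le C/r$.
\item[(b)] The expected number of visits to $x$ is $\pi(x)g_B(x,x)$, and $g_0-C/r\le g_B(x,x)\le g_0$.
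\item[(c)] The probability of visiting $\{x,y\}$ is at least $(\frac12+c_3)(\pi(x)+\pi(y))$, where $c_3>0$.
\end{enumerate}
Moreover, from any site of $B$ the expected remaining duration is at most $g_0L^d$.
\end{lem}

\begin{proof}
The bridge is the Doob transform $Q$ of the walk by the function $f$ that gives the probability of the prescribed exit point. This function is positive and harmonic in $B$. The transform does not change the diagonal of $g_B$, which gives (b), by \eqref{green}, and also the last assertion.

Let $2\le R\le r/2$ and $|z-y|\ge R$. To reach $y$ from $z$, the path must pass through a site $z'$ with $R-1<|z'-y|\le R$. Harnack's inequality \cite[Theorem 1.7.2]{La} gives $f(y)\le Cf(z')$ for such sites. Hence
\begin{equation}\label{hit}
Q_z(H_y<\infty)\le\max_{z'}q(z',y)\frac{f(y)}{f(z')}\le CR^{2-d}.
\end{equation}
Taking $R=r/2$ proves (a).

Now fix an integer constant $R$ for which the right side of \eqref{hit} is at most $1/2$. By harmonicity, each step within $B$ has $Q$-probability at least $(2d)^{-2}$. From $x$ the bridge can take $R$ straight steps away from $y$, so $Q_x(H_y<\infty)\le1-c$. The same holds with $x$ and $y$ exchanged. By the strong Markov property, the probability of visiting both sites is at most $1-c$ times that of visiting at least one. These two probabilities add up to $\pi(x)+\pi(y)$, and (c) follows.
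\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, upper bound on the probability]
Choose the grid by \eqref{shift} with weights $V(g_0+\rho)$. Let $A_B$ be the set of interior sites of $A$ in the box $B$, and put $t_x=\EE[\ell_x\mid\cS]$. Multiplying over the bridges in $B$ and using Lemma \ref{bridge}, we find for distinct $x,y\in A_B$ that
\begin{align}
\PP(x\notin\mathcal I^u\mid\cS)&\ge e^{-(1+\eps)t_x/g_0},\label{one}\\
\PP(x,y\notin\mathcal I^u\mid\cS)&\le e^{-(\frac12+c_3)(t_x+t_y)/g_0}\le\tfrac12\big(e^{-(1+2c_3)t_x/g_0}+e^{-(1+2c_3)t_y/g_0}\big),\label{pair}
\end{align}
where now $\eps=C/r$ for a suitable $C\ge1$. We claim that
\begin{equation}\label{local}
\PP(A_B\not\subset\mathcal I^u\mid\cS)\ge\sum_{x\in A_B}\Big((1-\eps)V(x)(g_0+\rho(x))-V(x)t_x\Big).
\end{equation}

Suppose that $t_x\le u/2$ for some $x\in A_B$. By \eqref{one} the left side is at least $e^{-3u/(4g_0)}$. Since $\rho\ge u$, the right side is at most $L^d(1+u/g_0)e^{-u/g_0}$, which is smaller when $\alpha$ is small.

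Suppose instead that $t_x>u/2$ for all $x\in A_B$. For small $\alpha$ we have $L^de^{-(2c_3-\eps)u/(2g_0)}\le\eps$. Bonferroni's inequality, \eqref{one} and \eqref{pair} then give
\[
\PP(A_B\not\subset\mathcal I^u\mid\cS)\ge(1-\eps)\sum_{x\in A_B}e^{-(1+\eps)t_x/g_0}.
\]
The convex function $t\mapsto e^{-t/g_0}+V(x)t$ has its minimum $V(x)(g_0+\rho(x))$ at $t=\rho(x)$. Evaluating it at $(1+\eps)t_x$ and using $(1-\eps)(1+\eps)\le1$ proves \eqref{local}.

The boxes are independent given $\cS$. So \eqref{local}, the inequality $1-a\le e^{-a}$ and the choice of grid yield
\[
\PP(A\subset\mathcal I^u\mid\cS)\le\exp\Big(-(1-C/r)\sum V(g_0+\rho)+\sum_xV(x)t_x\Big).
\]
Apply Lemma \ref{tilt} with $\sigma=Vh$ and $f=h$. By the conditional Jensen inequality and $e^V\le(1-V)^{-1}$,
\[
\EE\,e^{\sum_xV(x)t_x}\le\EE\,e^{\sum_xV(x)\ell_x}\le\exp\Big(u\int(\cD-1)\,dP_{e_U}\Big)=\exp\Big(u\sum Vh\Big).
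\]
In view of \eqref{Jid} and \eqref{Jbd}, we conclude that
\begin{equation}\label{UB}
\log\PP(M(A)\le u)\le-(1-Cu/r)J .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, lower bound on the probability]
We sprinkle, tilt, and then apply Jensen's inequality box by box.

\emph{Sprinkling.} Let $u'=u-1/r$, and let $W$ be the number of sites of $A$ that are vacant at level $u'$. Apply \eqref{harris} to the independent trajectories with labels in $(u',u]$. This gives
\begin{equation}\label{sprinkle}
\PP(M(A)\le u)\ge\EE\,e^{-\beta W},\qquad\beta=-\log\big(1-e^{-1/(rg_0)}\big)\le Cu .
\end{equation}
Choose the grid by \eqref{shift} with weights $V$. From now on $\cS$ refers to $\mu_{U,u'}$.

\emph{Tilting.} Define $\zeta=1+O(1/r)$ by $u'(1-1/r)=u/\zeta$. Apply Lemma \ref{tilt} with
\[
\sigma=\zeta Vh,\qquad f=1+\zeta(h-1)\le\zeta h .
\]
For large $u$ we have $\zeta^2\le3/2$, and so
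\[
\sigma\le\zeta he^{-uh^2/g_0}\le e^{-3uh^2/(4g_0)}\le e^{-uf^2/(2g_0)}.
\]
Thus \eqref{kx} holds, and $k_x\ge(1-1/r)f(x)^2/g_0$ if $\alpha$ is small.

Let $\wt\PP$ be the law of a Poisson process with intensity $u'\wt\nu$. Its density with respect to the law of $\mu_{U,u'}$ is $\exp(T-u'\sum\sigma)$, where
\[
T=-\sum_x\ell_x\log\big(1-\sigma(x)/f(x)\big)\ge0 .
\]
Since $-(1-a)\log(1-a)\le a$, Lemma \ref{tilt} gives $\wt\EE T\le u'\sum f\sigma$. With \eqref{Jbd} this implies
\begin{equation}\label{entropy}
\wt\EE T\le CuJ,\qquad\wt\EE T-u'\sum\sigma\le\zeta^2u\sum Vh(h-1).
\end{equation}
Moreover $f^2\ge1+\zeta(h^2-1)$, so $g_0u'k_x\ge uf(x)^2/\zeta\ge\rho(x)-Cu/r$. Therefore
\begin{equation}\label{ptilde}
\wt p_x:=\wt\PP(\ell_x=0)=e^{-u'k_x}\le(1+Cu/r)\,g_0V(x),\qquad x\in A .
\end{equation}

\emph{A second moment bound.} Under $\wt\PP$ the bridges are still independent given $\cS$, each being reweighted by its own factor of $\cD$. The logarithm of this factor is at most $2e^{-u/(2g_0)}$ times the duration of the bridge. Expand the exponential, and use the Markov property and the last assertion of Lemma \ref{bridge}. The mean of the factor is then at most
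\[
\sum_{j\ge0}\big(2g_0L^de^{-u/(2g_0)}\big)^j\le\frac54 .
\]
Together with Lemma \ref{bridge}(a), this shows that a reweighted bridge visits a given interior site $x$ with probability $\wt\pi(x)\le1/2$.

Put $Y_x=\wt\PP(\ell_x=0\mid\cS)$. We claim that for interior $x\in A$,
\begin{equation}\label{second}
\wt\EE Y_x^2\le e^{-cu}\,\wt p_x .
\end{equation}
For a path $w$, let $\chi(w)=\prod(1-\wt\pi(x))$ and $m(w)=\sum\wt\pi(x)$, where the product and sum run over the bridges of $w$. Then $Y_x=\prod_w\chi(w)$ and $\int(1-\chi)\,d\wt\nu=k_x$, so
\[
\wt\EE Y_x^2=\exp\Big(-u'\int(1-\chi^2)\,d\wt\nu\Big)=\wt p_x\exp\Big(-u'\int\chi(1-\chi)\,d\wt\nu\Big).
\]
We have $\int m\,d\wt\nu\ge k_x$, because $m\ge1-\chi$. Also, $m$ is at most the conditional mean of $\ell_x$ given the skeleton. By Lemma \ref{tilt}, $\ell_x$ is geometric on $\{H_x<\infty\}$ with mean at most $2g_0$. Hence $\int m^2\,d\wt\nu\le\int\ell_x^2\,d\wt\nu\le8g_0^2k_x$, and
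\[
\int m\,1_{\{m\le16g_0^2\}}\,d\wt\nu\ge k_x/2\ge c .
\]
On $\{m\le16g_0^2\}$ we have $\chi\ge4^{-m}\ge c$ and $1-\chi\ge1-e^{-m}\ge cm$. This proves \eqref{second}.

\emph{Jensen's inequality.} Write $W=\sum_BW_B$ and $T=\sum_BT_B$ according to the boxes, and put
\[
Y_B=\sum_{x\in A\cap B}Y_x,\qquad\tau_B=\wt\EE[T_B\mid\cS],\qquad\Theta_B=-\log\wt\EE\big[e^{-\beta W_B-T_B}\mid\cS\big].
\]
By the change of measure, conditional independence and Jensen's inequality,
\begin{equation}\label{jensen}
-\log\EE\,e^{-\beta W}=-u'\sum\sigma-\log\wt\EE\,e^{-\sum_B\Theta_B}\le-u'\sum\sigma+\sum_B\wt\EE\,\Theta_B .
\end{equation}
Jensen's inequality also gives $\Theta_B\le\beta Y_B+\tau_B$. When $Y_B\le1/r$ we first restrict the expectation to $\{W_B=0\}$, which has conditional probability at least $1-Y_B$. This gives $\Theta_B\le-\log(1-Y_B)+\tau_B/(1-Y_B)$. In all cases,
\begin{equation}\label{Theta}
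\Theta_B\le(1+2/r)(Y_B+\tau_B)+\beta Y_B1_{\{Y_B>1/r\}} .
\end{equation}

Split $Y_B=Y_B^\circ+Y_B^\partial$ into the contributions of interior and non-interior sites. Considering which of the two is larger, we get
\[
Y_B1_{\{Y_B>1/r\}}\le2Y_B^\partial+4r(Y_B^\circ)^2\le2Y_B^\partial+4rL^d\sum_{x\in A_B}Y_x^2 .
\]
By \eqref{ptilde}, \eqref{second} and the choice of grid, for small $\alpha$,
\[
\sum_B\wt\EE\big[Y_B1_{\{Y_B>1/r\}}\big]\le C\big(1/r+rL^de^{-cu}\big)\sum V\le CJ/r .
\]
Insert this and \eqref{Theta} into \eqref{jensen}, and use \eqref{sprinkle}, \eqref{entropy}, \eqref{ptilde} and \eqref{Jid}. We obtain
\[
-\log\PP(M(A)\le u)\le\zeta^2u\sum Vh(h-1)+g_0\sum V+CuJ/r\le(1+Cu/r)J .
\]
Since $r\ge e^{\alpha u}$, this bound and \eqref{UB} prove the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Here $p=e^{-s_N}/(N^2\log N)$ and $n=|D_N|\sim|D|N^d$. We use two scaling limits. For $v\in C_c^\infty$,
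\begin{equation}\label{scale1}
N^{2-d}\cE(v(\cdot/N))\to\mathsf E(v)/d .
\end{equation}
For $b$ continuous on $D$ and $b_N=N^{-2}b(\cdot/N)1_{D_N}$, \eqref{green} gives
\begin{equation}\label{scale2}
N^{2-d}\langle b_N,Gb_N\rangle\to\Gamma[b]:=\int_D\int_Db(x)\Gamma(x-y)b(y)\,dx\,dy .
\end{equation}
Note that $\Gamma$ is the fundamental solution of $-\frac1{2d}\nabla^2$.

(i) In this case $u_Npn^{2/d}\to0$, and Lemma \ref{delete} gives $S(D_N,u_N)=o(np)$. So $\Phi_N\sim np$ by Theorem \ref{T2}.

(ii) By Theorem \ref{T3}, $\Phi_N\sim J(D_N,u_N)$. Substitute $\varphi=g_0v/(2\sqrt{u_N})$ in \eqref{J}, with $v\ge0$. The function $\exp(-t-g_0t^2/(4u_N))$ converges to $e^{-t}$ uniformly on $[0,\infty)$. Therefore
\begin{equation}\label{win}
\frac{J(D_N,u_N)}{a_N}=\inf_{v\ge0}\Big\{\frac{g_0}8N^{2-d}\cE(v)+e^{-s}N^{-d}\sum_{x\in D_N}e^{-v(x)}\Big\}+o(1).
\end{equation}
Smooth test functions and \eqref{scale1} give the upper bound.

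For the lower bound, let $v_*\ge0$ minimize the continuum functional in the homogeneous Sobolev space. It exists by the direct method, and by density it attains the infimum in (ii). Its Euler--Lagrange equation is $v_*=\Gamma*b$, where $b=\frac4{g_0}e^{-s-v_*}1_D$. In particular $v_*$ is continuous and $\mathsf E(v_*)/d=\int_Dbv_*=\Gamma[b]$. Apply \eqref{dual} with $b_N$ in \eqref{win}. The function $t\mapsto e^{-s-t}+\frac{g_0}4b(x)t$ is minimal at $t=v_*(x)$. By \eqref{scale2}, the lower limit of \eqref{win} is thus at least
\[
\int_D\Big(e^{-s-v_*}+\frac{g_0}4bv_*\Big)-\frac{g_0}8\Gamma[b]=\frac{g_0}{8d}\mathsf E(v_*)+\int_De^{-s-v_*}.
\]

(iii) Passing to subsequences, we may assume that $u_N$ either tends to infinity or is bounded. Suppose first that $u_N\to\infty$, so that $\Phi_N\sim J(D_N,u_N)$. Put $\xi_N=\sqrt{u_N^*}-\sqrt{u_N}$. Then $\xi_N^2N^{d-2}$ is comparable to $s_N^2a_N$. Take $\varphi=\xi_Nv(\cdot/N)$ with $v\in C_c^\infty$ and $v\ge1$ on $D$. The sum in \eqref{J} is then at most $Ca_N$, which is negligible, and \eqref{scale1} gives the upper bound. In particular $J(D_N,u_N)\le Cs_N^2a_N$.

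Now let $\varphi\ge0$ be a minimizer and fix $\eps\in(0,1)$. If $\varphi(x)\le(1-\eps)\xi_N$, convexity gives $(\sqrt{u_N}+\varphi(x))^2\le u_N^*-\eps g_0|s_N|$. Such a site of $D_N$ contributes at least $e^{\eps|s_N|}a_NN^{-d}$ to \eqref{J}, so there are only $o(N^d)$ of them. For continuous $b\ge0$ on $D$, applying \eqref{dual} with $\xi_Nb_N$ yields
\[
\liminf_{N\to\infty}\frac{J(D_N,u_N)}{\xi_N^2N^{d-2}}\ge2(1-\eps)\int_Db-\Gamma[b].
\]
Let $\eps\to0$ and take the supremum over $b$. By the dual formula for capacity, the result is $\CAP_{\R^d}(D)/d$. Continuous densities suffice here because $D$ has the same capacity as its interior, by the cone condition, and measures with compact support in the interior can be mollified.

Finally suppose that $u_N$ is bounded, and put $\bar u=\log\log N$. The claimed asymptotic is the same for $u_N$ and $\bar u$, namely $\frac{2g_0}d\CAP_{\R^d}(D)N^{d-2}\log N$. We have just proved it for $\bar u$, so monotonicity gives the lower bound on $\Phi_N$.

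At level $\bar u$ the number of trajectories that meet $D_N$ is Poisson with mean $\bar u\CAP(D_N)$, and $\CAP(D_N)$ is of order $N^{d-2}$. This number exceeds $m=\CAP(D_N)\log N/\sqrt{\bar u}$ with probability at most
\[
\big(e\bar u\CAP(D_N)/m\big)^m\le\exp\big(-c\sqrt{\bar u}\,N^{d-2}\log N\big)=o\big(\PP(M(D_N)\le\bar u)\big).
\]
On configurations with at most $m$ paths, the density of the law of $\mu_{D_N,u_N}$ with respect to that of $\mu_{D_N,\bar u}$ is at least $(u_N/\bar u)^m=\exp(-o(N^{d-2}\log N))$. This gives the upper bound on $\Phi_N$.

Formula \eqref{crit} is the case $s_N=-\log\log N$ of (iii).
\end{proof}

We close with a remark on other graphs and on the limits of our results.

\begin{rem}
(1) Belius \cite[Remark 2.9(4)]{Be} asked whether the Gumbel limit persists on transient graphs for which $a=\CAP(\{x\})$ does not depend on $x$ and Green's function decays fast enough. Consider interlacements on any transient weighted graph \cite{Te} with constant $a$, and put $p=e^{-au}$ and $q(x,y)=P_x(H_y<\infty)$. Identity \eqref{rec} and the union bound $0\le Z(B)-Z^x(B)\le\sum_{y\in B}\delta_x(y)$ give
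\[
0\le\PP(M(A)\le u)-(1-p)^{|A|}\le S(A,u).
\]
This is an instance of the classical covariance bounds for associated variables (see, for example, \cite{Ne}).

Suppose that $\bar q=\sup_{x\ne y}q(x,y)<1$, and that the $k$th largest value of $q(x,\cdot)$ is $o(1/\log k)$, uniformly in $x$. Take $n=|A|$, $au=\log n+z$ and $0<\eps<(1-\bar q)/(1+\bar q)$. For each $x$, the $n^\eps$ sites with the largest values of $q(x,\cdot)$ contribute $O(n^{\eps-2/(1+\bar q)})=o(1/n)$ to $S(A,u)$. Every other pair contributes $o(n^{-2})$. Hence $S(A,u)\to0$, and $aM(A)-\log|A|$ converges to the Gumbel law as $|A|\to\infty$.

(2) Some lower bound on $u$ is needed in Theorem \ref{T3}. For a single site $J\le1$, whereas $-\log\PP(M(A)\le u)\to\infty$ as $u\to0$.

(3) We do not treat the cover time of the torus, where the corresponding window is also asked for in \cite{LS}. Our proofs use the Poisson structure of the trajectories, and we have not transferred them to a single walk of fixed length.
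\end{rem}

\end{document}
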